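\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Complex analyticity without unique continuation]
{Complex analyticity of pluri-harmonic maps without elliptic unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Liu and Yang that a
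pluri-harmonic map of real rank at least four into a K\"ahler manifold with
non-degenerate curvature is holomorphic or anti-holomorphic. Their Bochner
formula is replaced by a known one-line identity. Aronszajn's unique
continuation theorem, on which the last step of Siu's argument depends, is
replaced by the observation that the square of a Jacobian minor is a
holomorphic function. This also removes Aronszajn's theorem from the proofs of
the theorems of Siu and Jost--Yau for strongly negative targets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Siu \cite{Siu} discovered that a curvature condition on the target can force a
harmonic map between K\"ahler manifolds to be holomorphic. Jost and Yau
extended his theorem to certain non-K\"ahler domains. Throughout, manifolds are
connected, maps are smooth, and $m=\dim_\C M$.

\begin{theorem}[Siu \cite{Siu}, Jost--Yau \cite{JY}]\label{SJY}
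Let $(M,h)$ be compact Hermitian with $\p\bp\omega_h^{m-2}=0$, and let $(N,g)$
be K\"ahler with strongly negative curvature. A Hermitian harmonic map
$f:M\to N$ with $\rank_\R df\ge4$ at some point is holomorphic or
anti-holomorphic.
\end{theorem}

Liu and Yang showed that for pluri-harmonic maps the condition on the domain
can be dropped, and the curvature of the target need only be non-degenerate
(Definition \ref{defK}). Our purpose is to simplify the proof of this result,
the main theorem of \cite{LY}.

\begin{theorem}[{Liu--Yang \cite[Theorems 1.4 and 7.1]{LY}}]\label{main}
Let $M$ be a complex manifold and $(N,g)$ a K\"ahler manifold with
non-degenerate curvature. A pluri-harmonic map $f:M\to N$ with
$\rank_\R df\ge3$ at some point is holomorphic or anti-holomorphic.
\end{theorem}

\noindent The statement in \cite{LY} is the special case in which $M$ and $N$
are compact and the rank is at least $4$.

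The proof in \cite{LY} has two parts. The first establishes, in holomorphic
coordinates on $N$, the relation
\begin{equation}\label{wedge}
\p f^i\wedge\p\bar f^j=0\qquad\text{for all }i,j.
\end{equation}
It uses the Bochner--Kodaira formula with torsion. A shorter route is known,
through the curvature identity for pluri-harmonic maps recorded by
Ohnita--Udagawa \cite{OU} and Wang--Yang \cite[Section 2]{WY}. We take that
route.

The second part is an appeal to Siu's argument. Linear algebra and
\eqref{wedge} show that $f$ is holomorphic, say, on a non-empty open set. To
reach the rest of $M$, Siu differentiates the harmonic map equation, derives a
system of second order differential inequalities for $\bp f$, and applies
Aronszajn's unique continuation theorem \cite{Ar}, which rests on Carleman
estimates. See \cite[Lemma B.1]{Ko} for this step in the Hermitian setting. The
alternatives known to us also use a theorem on elliptic systems. One can apply
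the Koszul--Malgrange theorem \cite{KM} or the similarity principle along
complex lines, or use analytic regularity if $g$ is real analytic.

Our contribution is that no such theorem is needed. Relation \eqref{wedge} alone
gives the global conclusion, without metrics and without the harmonic map
equation.

\begin{theorem}\label{first}
Let $f:M\to N$ be any smooth map between complex manifolds which satisfies
\eqref{wedge} everywhere. If $\rank_\R df\ge3$ at some point, then $f$ is
holomorphic or anti-holomorphic.
\end{theorem}

\noindent The reason is that a $2\times2$ minor $J$ of $(\p f^i/\p z^\alpha)$ is
holomorphic wherever it is non-zero, so that $\bp(J^2)=2J\bp J=0$ everywhere.
This is the trivial, differentiable case of the idea behind Rad\'o's theorem
\cite{Ra}. We have not seen it applied to this problem. The only analysis left
in the proof of Theorem \ref{main} is the identity theorem for holomorphic
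functions.

Sections \ref{equations} and \ref{curvatures} contain the definitions and three
short standard lemmas. Theorem \ref{first} is proved in Section
\ref{analyticity}, and Theorem \ref{main} in Section \ref{rigidity}.

Liu and Yang also obtained two companion results for Riemannian targets.

\begin{theorem}[{\cite[Theorem 1.6]{LY}}]\label{real}
Let $f$ be a pluri-harmonic map from a complex manifold $M$ to a Riemannian
manifold $(N,g)$, and let $p\in M$. If the curvature is Hermitian
non-degenerate at $f(p)$, then $\rank_\R df(p)\le2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{LY}}]\label{herm}
Let $(M,h)$ be compact Hermitian with $\p\bp\omega_h^{m-2}=0$, and let $(N,g)$
be Riemannian with strongly Hermitian-negative curvature. Every Hermitian
harmonic map $f:M\to N$ has $\rank_\R df\le2$. In particular, for $m>1$ no
Hermitian harmonic map from $M$ to a manifold of constant negative curvature is
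an immersion.
\end{theorem}

\noindent For completeness we prove Theorem \ref{real} in Section
\ref{rigidity}, and Theorems \ref{SJY} and \ref{herm} in Section
\ref{hermitian}. The additional ingredient there is the $\p\bp$-formula of Siu
and Sampson \cite{Siu,Sa}, and we claim no new idea for Theorems \ref{real} and
\ref{herm}. No result from the references is used without proof.

\section{Connections and harmonic map equations}\label{equations}

Let $f$ be a map from a complex manifold $M$ to a Riemannian manifold $(N,g)$.
Extend $g=\la\cdot,\cdot\ra$ and the curvature tensor
\[
R(X,Y,Z,W)=\la R(X,Y)Z,W\ra,\qquad R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},
\]
complex multilinearly, and put $|X|^2=\la X,\bar X\ra$. In holomorphic
coordinates $z^\alpha$ on $M$ write
\[
f_\alpha=df(\p/\p z^\alpha),\qquad f_{\bar\alpha}=\overline{f_\alpha},\qquad
f_{\alpha\bar\beta}=\nabla_\alpha f_{\bar\beta},
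\]
where $\nabla$ is the Levi-Civita connection pulled back to $f^*TN\otimes\C$.
Since the Levi-Civita connection has no torsion,
\begin{equation}\label{sym}
\nabla_{\bar\alpha}f_{\bar\beta}=\nabla_{\bar\beta}f_{\bar\alpha},\qquad
f_{\alpha\bar\beta}=\nabla_{\bar\beta}f_\alpha=\overline{f_{\beta\bar\alpha}}.
\end{equation}

\begin{definition}
The map $f$ is \emph{pluri-harmonic} if $f_{\alpha\bar\beta}=0$ for all
$\alpha,\beta$. Given a Hermitian metric $h$ on $M$, with
$\omega_h=\frac{\sqrt{-1}}2h_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta$,
the map is \emph{Hermitian harmonic} if
$h^{\alpha\bar\beta}f_{\alpha\bar\beta}=0$.
\end{definition}

For K\"ahler targets, \cite{LY} imposes these equations on the $T^{1,0}N$
components only. By \eqref{sym} the remaining equations are their conjugates,
so the definitions agree.

\begin{lemma}[cf.\ \cite{OU,WY}]\label{flat}
If $f$ is pluri-harmonic, then $R(f_\alpha,f_\beta)f_{\bar\gamma}=0$ for all
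$\alpha,\beta,\gamma$.
\end{lemma}

\begin{proof}
We have $R(f_\alpha,f_\beta)f_{\bar\gamma}
=[\nabla_\alpha,\nabla_\beta]f_{\bar\gamma}
=\nabla_\alpha f_{\beta\bar\gamma}-\nabla_\beta f_{\alpha\bar\gamma}=0$.
\end{proof}

\section{Non-degenerate curvatures}\label{curvatures}

We relate the curvature conditions of \cite[Section 4]{LY} to the quantity
\[
K(X,Y)=R(X,Y,\bar Y,\bar X),\qquad X,Y\in T_qN\otimes\C .
\]

\subsection{K\"ahler manifolds}
Let $N$ be K\"ahler, with holomorphic coordinates $w^i$.

\begin{definition}[\cite{Siu,LY}]\label{defK}
The curvature is \emph{non-degenerate} (resp.\ \emph{strongly negative}) if at
every point
\[
S(\xi)=\sum R_{i\bar jk\bar\ell}\,\xi^{i\bar j}\,\overline{\xi^{\ell\bar k}}
\]
is non-zero (resp.\ negative) for every non-zero matrix of the form
$\xi^{i\bar j}=A^i\overline{B^j}-C^i\overline{D^j}$.
\end{definition}

Write $X=X^i\,\p/\p w^i+X^{\bar j}\,\p/\p\bar w^j$, and similarly for $Y$. The
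matrix
\[
\xi(X,Y)^{i\bar j}=X^iY^{\bar j}-Y^iX^{\bar j}
\]
has the form required in Definition \ref{defK}.

\begin{lemma}\label{KS}
$K(X,Y)=S(\xi(X,Y))$.
\end{lemma}

\begin{proof}
A K\"ahler curvature tensor is a form of type $(1,1)$ in its first two
arguments and in its last two. Hence
\[
R(X,Y,Z,W)=\sum R_{i\bar jk\bar\ell}\,\xi(X,Y)^{i\bar j}\,\xi(Z,W)^{k\bar\ell}.
\]
It remains to note that
$\xi(\bar Y,\bar X)^{k\bar\ell}
=\overline{Y^{\bar k}X^\ell-X^{\bar k}Y^\ell}
=\overline{\xi(X,Y)^{\ell\bar k}}$.
\end{proof}

\subsection{Riemannian manifolds}
This subsection is needed only for Theorems \ref{real} and \ref{herm}. Indices
now refer to a real frame of $T_qN$.

\begin{definition}[\cite{Sa,LY}]
For a positive semi-definite Hermitian matrix $A$ put
$H(A)=\sum R_{ijk\ell}A^{i\ell}A^{jk}$. The curvature is \emph{Hermitian
non-degenerate} at $q$ if $H(A)=0$ implies $\rank A\le1$. It is \emph{strongly
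Hermitian-negative} if at every point it is Hermitian non-degenerate and
$H\le0$.
\end{definition}

If the curvature is a constant $\kappa$, then in an orthonormal frame
\[
H(A)=\kappa\big((\tr A)^2-\tr(A^2)\big)=2\kappa\sum_{a<b}\lambda_a\lambda_b,
\]
where $\lambda_a\ge0$ are the eigenvalues of $A$. So constant negative
curvature is strongly Hermitian-negative, as Sampson observed.

\begin{lemma}\label{KH}
If the curvature is Hermitian non-degenerate at $q$ and $K(X,Y)=0$, then $X$
and $Y$ are linearly dependent. If it is strongly Hermitian-negative, then
$K\le0$.
\end{lemma}

\begin{proof}
The matrix $A^{i\ell}=X^i\overline{X^\ell}+Y^i\overline{Y^\ell}$ is positive
semi-definite of rank $\dim_\C\Span\{X,Y\}$. Since $K(X,X)=K(Y,Y)=0$, we have
$H(A)=K(X,Y)+K(Y,X)=2K(X,Y)$.
\end{proof}

\section{The complex analyticity of smooth maps}\label{analyticity}

\begin{proof}[Proof of Theorem \ref{first}]
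\emph{Step 1: linear algebra} (as in \cite{Siu}). For $x\in M$ consider the
spaces of $(1,0)$-covectors
\[
P_x=\Span_\C\{\p f^i(x)\},\qquad Q_x=\Span_\C\{\p\bar f^j(x)\}.
\]
They do not depend on the holomorphic chart of $N$, and $Q_x=0$ means
$\bp f(x)=0$. By \eqref{wedge}, any non-zero element of $P_x$ is proportional
to any non-zero element of $Q_x$. Therefore
\begin{equation}\label{tri}
P_x=0,\quad\text{or}\quad Q_x=0,\quad\text{or}\quad P_x=Q_x\text{ is a line}.
\end{equation}
The covectors $df^i(x)$ and $d\bar f^i(x)$ span a space of complex dimension
$\rank_\R df(x)$, and they lie in the sum of $P_x+Q_x$ and its conjugate. At a
point of rank at least $3$ we thus have $\dim(P_x+Q_x)\ge2$. By \eqref{tri},
one of $P_x$, $Q_x$ then has dimension at least $2$. Conjugating the complex
structure of $N$ exchanges $P$ and $Q$, so we may assume that the open set
\[
U=\{x\in M:\dim P_x\ge2\}
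\]
is not empty. By \eqref{tri}, $f$ is holomorphic on $U$.

\smallskip
\emph{Step 2: $U$ is dense.} Let $x$ lie in the closure $\overline U$, and let
$B$ be a coordinate ball about $x$ which $f$ maps into a chart of $N$. Since
$B$ meets $U$, some minor
\[
J=\frac{\p f^i}{\p z^\alpha}\frac{\p f^j}{\p z^\beta}
 -\frac{\p f^i}{\p z^\beta}\frac{\p f^j}{\p z^\alpha}\in C^\infty(B)
\]
is not identically zero. The open set $\{J\ne0\}$ is contained in $U$. On it
$f$ is holomorphic, and hence so is $J$. Thus at each point of $B$ either $J$
or $\bp J$ vanishes, and
\[
\bp(J^2)=2J\,\bp J=0\qquad\text{on all of }B.
\]
So $J^2$ is a holomorphic function on $B$, not identically zero. By the
identity theorem $\{J\neq0\}$ is dense in $B$, whence $B\subset\overline U$.

This shows that $\overline U$ is open. As $M$ is connected, $\overline U=M$,
and $\bp f=0$ on $M$ by continuity.
\end{proof}

\begin{remark}
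The rank hypothesis cannot be lowered, since every smooth map $\C\to\C$
satisfies \eqref{wedge}. The same example shows that a solution of
\eqref{wedge} can be holomorphic on an open set without being holomorphic
everywhere. So Step 2 does not reprove Siu's unique continuation principle. It
avoids that principle by using the rank hypothesis a second time.
\end{remark}

\section{Rigidity of pluri-harmonic maps}\label{rigidity}

\subsection{K\"ahler targets}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{KS} and \ref{flat},
\[
S(\xi(f_\alpha,f_\beta))
=\la R(f_\alpha,f_\beta)f_{\bar\beta},f_{\bar\alpha}\ra=0 .
\]
Since the curvature is non-degenerate,
\[
0=\xi(f_\alpha,f_\beta)^{i\bar j}
=\frac{\p f^i}{\p z^\alpha}\frac{\p\bar f^j}{\p z^\beta}
-\frac{\p f^i}{\p z^\beta}\frac{\p\bar f^j}{\p z^\alpha}
\]
at every point and for all indices. This is \eqref{wedge}, and Theorem
\ref{first} applies.
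\end{proof}

\subsection{Riemannian targets}

\begin{proof}[Proof of Theorem \ref{real}]
Lemma \ref{flat} gives $K(f_\alpha,f_\beta)=0$. By Lemma \ref{KH} the vectors
$f_\alpha(p)$ are pairwise dependent, so they span at most a complex line.
Together with their conjugates they span the complexified image of $df(p)$.
Hence $\rank_\R df(p)\le2$.
\end{proof}

\section{Rigidity of Hermitian harmonic maps}\label{hermitian}

Theorems \ref{SJY} and \ref{herm} are trivial for $m=1$, so let $m\ge2$. For a
map $f$ from a Hermitian manifold $(M,h)$ to a Riemannian manifold, consider
the globally defined $(1,1)$-form
\[
\eta=\la f_\beta,f_{\bar\delta}\ra\,dz^\beta\wedge d\bar z^\delta .
\]

\begin{lemma}[Siu \cite{Siu}, Sampson \cite{Sa}; see also \cite{To}]\label{ddbar}
At a point where $h_{\alpha\bar\beta}=\delta_{\alpha\beta}$,
\[
\p\bp\eta\wedge\frac{\omega_h^{m-2}}{(m-2)!}
=-4\Big(\sum_{\alpha,\beta}|f_{\alpha\bar\beta}|^2
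-\Big|\sum_\alpha f_{\alpha\bar\alpha}\Big|^2
-\sum_{\alpha,\beta}K(f_\alpha,f_\beta)\Big)\frac{\omega_h^m}{m!}.
\]
\end{lemma}

\begin{proof}
By \eqref{sym},
$\bp\eta=\la f_{\beta\bar\gamma},f_{\bar\delta}\ra\,
d\bar z^\gamma\wedge dz^\beta\wedge d\bar z^\delta$.
Apply $\p$ and antisymmetrize $\nabla_\alpha\nabla_\beta f_{\bar\gamma}$ in
$\alpha,\beta$. This gives
\[
\p\bp\eta=\Big(\la f_{\beta\bar\gamma},f_{\alpha\bar\delta}\ra
+\tfrac12R(f_\alpha,f_\beta,f_{\bar\gamma},f_{\bar\delta})\Big)\,
dz^\alpha\wedge d\bar z^\gamma\wedge dz^\beta\wedge d\bar z^\delta .
\]
At the given point,
\[
dz^\alpha\wedge d\bar z^\gamma\wedge dz^\beta\wedge d\bar z^\delta
\wedge\frac{\omega_h^{m-2}}{(m-2)!}
=-4(\delta_{\alpha\gamma}\delta_{\beta\delta}
-\delta_{\alpha\delta}\delta_{\beta\gamma})\frac{\omega_h^m}{m!}.
\]
The coefficient in $\p\bp\eta$ equals
$|f_{\alpha\bar\beta}|^2-\frac12K(f_\alpha,f_\beta)$ for
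$(\gamma,\delta)=(\alpha,\beta)$, and
$\la f_{\beta\bar\beta},f_{\alpha\bar\alpha}\ra+\frac12K(f_\alpha,f_\beta)$ for
$(\gamma,\delta)=(\beta,\alpha)$. Subtract and sum, noting that each
$f_{\alpha\bar\alpha}$ is real.
\end{proof}

\begin{proposition}[cf.\ \cite{JY,LY,WY}]\label{pluri}
Suppose that $M$ is compact, $\p\bp\omega_h^{m-2}=0$, and $K\le0$ on $N$. Then
every Hermitian harmonic map $f:M\to N$ is pluri-harmonic.
\end{proposition}

\begin{proof}
By Stokes' theorem,
$\int_M\p\bp\eta\wedge\omega_h^{m-2}=\int_M\eta\wedge\p\bp\omega_h^{m-2}=0$.
In Lemma \ref{ddbar} we have $\sum f_{\alpha\bar\alpha}=0$ and $K\le0$, so the
function in parentheses is at least $\sum|f_{\alpha\bar\beta}|^2$. Its integral
is zero, and therefore $f_{\alpha\bar\beta}=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{SJY} and \ref{herm}]
In both cases $K\le0$, by Lemma \ref{KS} and Lemma \ref{KH} respectively. So
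$f$ is pluri-harmonic by Proposition \ref{pluri}. Theorem \ref{SJY} now follows
from Theorem \ref{main}, and the rank bound in Theorem \ref{herm} from Theorem
\ref{real}. Finally, constant negative curvature is strongly
Hermitian-negative, while an immersion has rank $2m>2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order},
J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{JY} J. Jost and S.-T. Yau, \emph{A nonlinear elliptic system for maps
from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian
geometry}, Acta Math. \textbf{170} (1993), 221--254.

\bibitem{Ko} G. Kokarev, \emph{On pseudo-harmonic maps in conformal geometry},
arXiv:0705.3821.

\bibitem{KM} J.-L. Koszul and B. Malgrange, \emph{Sur certaines structures
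fibr\'ees complexes}, Arch. Math. \textbf{9} (1958), 102--109.

\bibitem{LY} K. Liu and X. Yang, \emph{Hermitian harmonic maps and
non-degenerate curvatures}, arXiv:1402.3726.

\bibitem{OU} Y. Ohnita and S. Udagawa, \emph{Complex-analyticity of
pluriharmonic maps and their constructions}, in: Prospects in Complex Geometry,
Lecture Notes in Math. \textbf{1468}, Springer, 1991.

\bibitem{Ra} T. Rad\'o, \emph{\"Uber eine nicht fortsetzbare Riemannsche
Mannigfaltigkeit}, Math. Z. \textbf{20} (1924), 1--6.

\bibitem{Sa} J. H. Sampson, \emph{Applications of harmonic maps to K\"ahler
geometry}, Contemp. Math. \textbf{49} (1986), 125--134.

\bibitem{Siu} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the
strong rigidity of compact K\"ahler manifolds}, Ann. of Math. (2) \textbf{112}
(1980), 73--111.

\bibitem{To} D. Toledo, \emph{Rigidity theorems in K\"ahler geometry and
fundamental groups of varieties}, in: Several Complex Variables, MSRI Publ.
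\textbf{37}, Cambridge Univ. Press, 1999.

\bibitem{WY} J. Wang and X. Yang, \emph{RC-positivity and rigidity of harmonic
maps into Riemannian manifolds}, arXiv:1809.04449.

\end{thebibliography}

\end{document}
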